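\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Sharp entropy inequalities for mixtures of density matrices with given fidelities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $k=1,\ldots,K$, let $\rho_k$ be density matrices with probabilities $p_k$, and let $G$ be the
matrix with entries $\sqrt{p_jp_k}\,\|\rho_j^{1/2}\rho_k^{1/2}\|_1$.
We prove that, for $K=3$, the von Neumann entropy $H$ satisfies
\[
H(\sum_{k=1}^K p_k\rho_k)-\sum_{k=1}^K p_kH(\rho_k)\le H(G),
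\]
as conjectured by Fannes, de Melo, Roga and \.Zyczkowski. This fails for $K\ge4$.
For every $K$, however, the maximum of the left-hand side under prescribed lower bounds on the
pairwise fidelities is attained by real pure states, and is the value of an explicit concave
maximisation problem.
\end{abstract}
\end{frontmatter}

Throughout, $\|A\|_q$ is the Schatten $q$-norm of a matrix $A$, $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ are
its singular values, and $\diag(A)$ is its diagonal part. A \emph{density matrix} is a positive
semidefinite matrix of trace 1; it is \emph{pure} if it has rank 1. The entropy of a density matrix is
$H(\rho)=-\trace\rho\log\rho$. When the range of $\rho$ lies in that of $\omega$, the relative entropy
is $D(\rho\|\omega)=\trace\rho(\log\rho-\log\omega)$.

An \emph{ensemble} consists of $d\times d$ density matrices $\rho_1,\ldots,\rho_K$ and positive numbers
$p_1,\ldots,p_K$ with sum 1. Its average is $\bar\rho=\sum_kp_k\rho_k$, and its \emph{Holevo quantity} is
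\[
\chi=H(\bar\rho)-\sum_{k=1}^Kp_kH(\rho_k)=\sum_{k=1}^Kp_kD(\rho_k\|\bar\rho).
\]
The pairwise (root) \emph{fidelities} are collected in the real symmetric $K\times K$ matrices $F$ and $G$,
\[
F_{jk}=\|\rho_j^{1/2}\rho_k^{1/2}\|_1,\qquad G_{jk}=\sqrt{p_jp_k}\,F_{jk}.
\]
A real symmetric matrix will be called \emph{essentially non-negative} if its off-diagonal entries are
non-negative.

Four standard facts will be needed. Weyl's Majorant Theorem (\cite{bhatia}, Theorem II.3.6), followed by
Horn's log-majorisation for the singular values of a product (\cite{bhatia}, Chapter III), gives
\be
|\trace(A_1\cdots A_n)|\le\sum_{\alpha=1}^d\sigma_\alpha(A_1)\cdots\sigma_\alpha(A_n)\label{eq:weyl}
\ee
for all $d\times d$ matrices $A_i$. The Gibbs variational principle (see \cite{carlen}) states that,
for Hermitian $M$,
\be
\log\trace e^M=\max_\omega\,(H(\omega)+\trace\omega M),\label{eq:gibbs}
\ee
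where $\omega$ runs over the density matrices; the maximum is attained at $e^M/\trace e^M$.
For any matrix $X$, any vector $v$ and $s>0$, completing the square shows that
\be
v^*(XX^*+s\id)^{-1}v=\min_y\,(\|y\|^2+s^{-1}\|v-Xy\|^2).\label{eq:ls}
\ee
The minimiser is $y=X^*(XX^*+s\id)^{-1}v$, which is real if $X$ and $v$ are.

Lastly, let $\rho=\sum_\alpha r_\alpha u_\alpha u_\alpha^*$ and $\omega=\sum_\beta w_\beta v_\beta v_\beta^*$
be spectral decompositions of two density matrices. For $t>0$ put
\[
R_t(\rho,\omega)=\sum_{\alpha:\,r_\alpha>0}r_\alpha^2\,u_\alpha^*(\omega+tr_\alpha\id)^{-1}u_\alpha
=\sum_{\alpha:\,r_\alpha>0}\ \sum_\beta\frac{r_\alpha|u_\alpha^*v_\beta|^2}{w_\beta/r_\alpha+t}.
\]
The numerators add up to 1, and $-\log x=\int_0^\infty((x+t)^{-1}-(1+t)^{-1})\,dt$. Therefore, if the
range of $\rho$ lies in that of $\omega$,
\be
D(\rho\|\omega)=\int_0^\infty\Big(R_t(\rho,\omega)-\frac1{1+t}\Big)\,dt.\label{eq:int}
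\ee
Together, (\ref{eq:ls}) and (\ref{eq:int}) are a form of Kosaki's variational formula \cite{kosaki}.

The construction used in both of our proofs is similar to one of Audenaert \cite{audenaert}. He places the
eigenbases of the terms of a sum side by side in one rectangular matrix, and then compares the resulting
Gram matrix with its diagonal. Write $\rho_k=U_ka_kU_k^*$, with $U_k$ unitary and $a_k$ diagonal, and set
\[
X_k=U_ka_k^{1/2},\qquad X=(\sqrt{p_1}X_1|\cdots|\sqrt{p_K}X_K),\qquad T=X^*X.
\]
As $X_k=\rho_k^{1/2}U_k$, we have $\|X_j^*X_k\|_1=F_{jk}$. Denoting the $d\times d$ blocks of $T$ by
$T_{jk}$, we thus get
\be
XX^*=\bar\rho,\qquad \diag(T)=\bigoplus_{k=1}^Kp_ka_k,\qquad \|T_{jk}\|_1=G_{jk}.\label{eq:stack}
\ee
In particular, $T$ is a density matrix with $H(T)=H(\bar\rho)$. Where \cite{audenaert} compares
$T\diag(T)$ with $T^2$, we have to compare $T\log\diag(T)$ with $T\log T$, knowing only the trace norms
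of the blocks of $T$.

\bigskip

Two lemmas contain the technical work. The first concerns three matrices. In general one cannot choose
unitaries $V_k$ such that $\trace(X_jV_j)^*(X_kV_k)=F_{jk}$ for all three pairs. The point of the proof is
that two pairs suffice, provided they are chosen afresh for every $i$ and $t$.

\begin{lemma}\label{lem:three}
Let $K=3$. Then $F$ is positive semidefinite, so that there are unit vectors $\psi_k\in\R^3$ with
$\psi_j^*\psi_k=F_{jk}$. Put $\pi_k=\psi_k\psi_k^*$ and $\bar\pi=\sum_kp_k\pi_k$. For $i=1,2,3$ and all $t>0$,
\be
R_t(\rho_i,\bar\rho)\le R_t(\pi_i,\bar\pi).\label{eq:R}
\ee
\end{lemma}
\textit{Proof.}
We claim that for every $c\in\R^3$ there are unitary matrices $V_k$ such that
\be
\|\sum_{k=1}^3c_kX_kV_k\|_2^2\le\sum_{j,k=1}^3c_jc_kF_{jk}.\label{eq:align}
\ee
Among three real numbers there are two whose product is non-negative, so after relabelling we may assume
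$c_2c_3\ge0$. Take $V_1=\id$. For $k=2,3$, use the polar decomposition of $X_1^*X_k$ to choose $V_k$ with
$\trace X_1^*X_kV_k=F_{1k}$; this is Uhlmann's choice \cite{uhlmann}. On expanding the left-hand side of
(\ref{eq:align}), we find the terms of the right-hand side, except that $2c_2c_3F_{23}$ is replaced by
\[
2c_2c_3\,{\rm Re}\trace V_2^*X_2^*X_3V_3\le2c_2c_3\|X_2^*X_3\|_1=2c_2c_3F_{23}.
\]
This proves (\ref{eq:align}), and with it the positive semidefiniteness of $F$.

\medskip

Now fix $i$ and $t$. Let $r_\alpha$ be the diagonal entries of $a_i$ and $u_\alpha$ the columns of $U_i$, so
that $X_i$ has columns $\sqrt{r_\alpha}u_\alpha$. Let $Z$ be any $3d\times d$ matrix, with columns $z_\alpha$.
For $r_\alpha>0$, we apply (\ref{eq:ls}) with $v=r_\alpha u_\alpha$, $s=tr_\alpha$ and the trial vector
$y=\sqrt{r_\alpha}z_\alpha$. Since $XX^*=\bar\rho$, this gives
\[
r_\alpha^2\,u_\alpha^*(\bar\rho+tr_\alpha\id)^{-1}u_\alpha
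\le r_\alpha\|z_\alpha\|^2+t^{-1}\|\sqrt{r_\alpha}u_\alpha-Xz_\alpha\|^2.
\]
Sum over $\alpha$, adding on the right the non-negative terms with $r_\alpha=0$, to obtain
\be
R_t(\rho_i,\bar\rho)\le\trace a_iZ^*Z+t^{-1}\|X_i-XZ\|_2^2.\label{eq:Z}
\ee

Let $\Psi=(\sqrt{p_1}\psi_1|\sqrt{p_2}\psi_2|\sqrt{p_3}\psi_3)$, so that $\Psi\Psi^*=\bar\pi$.
By (\ref{eq:ls}) there is a real vector $y\in\R^3$ with
\[
R_t(\pi_i,\bar\pi)=\psi_i^*(\bar\pi+t\id)^{-1}\psi_i=\|y\|^2+t^{-1}\|\psi_i-\Psi y\|^2.
\]
Put $c_k=\delta_{ik}-\sqrt{p_k}\,y_k$ and choose $V_k$ as in (\ref{eq:align}). Multiplying all of them on the
right by $V_i^*$ does not affect (\ref{eq:align}), so we may assume $V_i=\id$. Let $Z$ be the block column with
blocks $y_kV_k$. Then $Z^*Z=\|y\|^2\id$, whence $\trace a_iZ^*Z=\|y\|^2$. Moreover,
\beas
\|X_i-XZ\|_2^2&=&\|\sum_kc_kX_kV_k\|_2^2\\
&\le&\sum_{j,k}c_jc_kF_{jk}\\
&=&\|\sum_kc_k\psi_k\|^2=\|\psi_i-\Psi y\|^2.
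\eeas
Substitution in (\ref{eq:Z}) gives (\ref{eq:R}).
\qed

\bigskip

The second lemma holds for any number of matrices. It is a variant of the diamagnetic inequality
\cite{simon}, and the estimate along closed paths in its proof is the one familiar from Schatten norms of
integer order, as in \cite{knr}.

\begin{lemma}\label{lem:exp}
Let $a_1,\ldots,a_K$ be positive definite $d\times d$ matrices of trace 1, and $L=\bigoplus_ka_k$.
Let $W$ be an essentially non-negative $K\times K$ matrix. Let $V_{jk}$ be unitary $d\times d$ matrices
with $V_{kj}=V_{jk}^*$ and $V_{kk}=\id$, and let $N$ be the block matrix with blocks $W_{jk}V_{jk}$. Then
\be
\trace\exp(\log L+N)\le\trace\exp(W).\label{eq:exp}
\ee
\end{lemma}
\textit{Proof.}
Take $n$ so large that all entries of $Q=\id+W/n$ are non-negative. The blocks of $\id+N/n$ are
$Q_{jk}V_{jk}$. Hence, with $k_{n+1}=k_1$,
\[
\trace\Big(L^{1/n}(\id+N/n)\Big)^n=\sum_{k_1,\ldots,k_n}\Big(\prod_{l=1}^nQ_{k_lk_{l+1}}\Big)
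\trace\Big(a_{k_1}^{1/n}V_{k_1k_2}\cdots a_{k_n}^{1/n}V_{k_nk_1}\Big).
\]
By (\ref{eq:weyl}) and the arithmetic-geometric mean inequality, the last trace has modulus at most
\[
\sum_{\alpha=1}^d\prod_{l=1}^n\sigma_\alpha(a_{k_l})^{1/n}\le\frac1n\sum_{l=1}^n\trace a_{k_l}=1.
\]
It follows that
\[
\Big|\trace\Big(L^{1/n}(\id+N/n)\Big)^n\Big|\le\trace Q^n.
\]
Because $L^{1/n}(\id+N/n)=\id+(\log L+N)/n+O(n^{-2})$, the two sides converge to those of (\ref{eq:exp})
as $n\to\infty$.
\qed

\bigskip

With these lemmas in hand, we come to our two theorems.

\begin{theorem}\label{th:three}
For every ensemble of three density matrices, of any dimension, $G$ is a density matrix and
\be
\chi\le H(G).\label{eq:main}
\ee
Equality holds for the ensemble of pure states $\pi_k$ of Lemma \ref{lem:three}, which has the same
probabilities and fidelities. Moreover, the comparison holds term by term: for $i=1,2,3$,
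\be
D(\rho_i\|\bar\rho)\le D(\pi_i\|\bar\pi).\label{eq:term}
\ee
\end{theorem}
\textit{Proof.}
The ranges of $\rho_i$ and $\pi_i$ lie in those of $\bar\rho$ and $\bar\pi$, respectively, so
(\ref{eq:term}) follows from (\ref{eq:int}) and (\ref{eq:R}). The matrix $\Psi$ in the proof of
Lemma \ref{lem:three} satisfies $\Psi\Psi^*=\bar\pi$ and $\Psi^*\Psi=G$. Thus $G$ is a density matrix with the
same eigenvalues as $\bar\pi$, and
\[
\chi=\sum_ip_iD(\rho_i\|\bar\rho)\le\sum_ip_iD(\pi_i\|\bar\pi)=H(\bar\pi)=H(G).
\]
The fidelity of $\pi_j$ and $\pi_k$ is $|\psi_j^*\psi_k|=F_{jk}$, and the Holevo quantity of their ensemble
is $H(\bar\pi)$.
\qed

The number three cannot be increased, even for ensembles whose matrix $G$ is positive semidefinite.
For $0<\epsilon\le1/2$, take four equiprobable pure states whose unit vectors have Gram matrix
$\id+\epsilon B$, where
\[
B=\left(\begin{array}{rrrr}0&1&0&-1\\1&0&1&0\\0&1&0&1\\-1&0&1&0\end{array}\right).
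\]
Since $B^2=2\id$ and $\trace B=0$, the non-zero eigenvalues of $\bar\rho$ are $(1\pm\sqrt2\epsilon)/4$, each
taken twice. The matrix $F$ is obtained by dropping the minus signs, so the eigenvalues of $G$ are
$(1\pm2\epsilon)/4$, $1/4$ and $1/4$. From
\[
(1+x)\log(1+x)+(1-x)\log(1-x)=\sum_{n\ge1}\frac{x^{2n}}{n(2n-1)}
\]
we get
\[
\chi-H(G)=\frac14\sum_{n\ge2}\frac{4^n-2^{n+1}}{n(2n-1)}\,\epsilon^{2n}>0.
\]
Repeating a state and sharing its probability among the copies changes neither $\chi$ nor the non-zero
eigenvalues of $G$. So (\ref{eq:main}) fails for every $K\ge4$.

Pure states remain extremal for all $K$ if the fidelities are bounded from below rather than prescribed.

\begin{theorem}\label{th:all}
For every ensemble of $K$ density matrices and every essentially non-negative $K\times K$ matrix $W$,
\be
\chi\le\log\trace e^W-\trace GW.\label{eq:dual}
\ee
Furthermore, fix the probabilities $p_k$ and numbers $f_{jk}=f_{kj}\in[0,1]$ for $j\ne k$. The maximum of
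$\chi$ over all ensembles, of all dimensions, with $F_{jk}\ge f_{jk}$ for $j\neq k$ equals
\be
\max\{H(\Gamma):\ \Gamma\ge0,\ \ \Gamma_{kk}=p_k,\ \ \Gamma_{jk}\ge\sqrt{p_jp_k}\,f_{jk}\ \ (j\ne k)\},
\label{eq:primal}
\ee
where $\Gamma$ runs over real positive semidefinite $K\times K$ matrices. It is attained by pure states
whose vectors lie in $\R^K$ and have non-negative inner products.
\end{theorem}
\textit{Proof.}
Both sides of (\ref{eq:dual}) are continuous in the $\rho_k$, so we may take these to be positive definite.
For $j<k$, let $V_{jk}$ be the unitary in the polar decomposition $T_{jk}=V_{jk}|T_{jk}|$, and put
$V_{kj}=V_{jk}^*$ and $V_{kk}=\id$. By (\ref{eq:stack}), $\trace T_{kj}V_{jk}=G_{jk}$ for all $j$ and $k$.
With $L$ and $N$ as in Lemma \ref{lem:exp}, and since $L$ is diagonal,
\[
\trace TN=\trace GW,\qquad\trace T\log L=\trace\diag(T)\log L=-\sum_kp_kH(\rho_k).
\]
Using $H(T)=H(\bar\rho)$, then (\ref{eq:gibbs}), and then Lemma \ref{lem:exp}, we find
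\beas
\chi+\trace GW&=&H(T)+\trace T(\log L+N)\\
&\le&\log\trace\exp(\log L+N)\\
&\le&\log\trace e^W,
\eeas
which is (\ref{eq:dual}).

\medskip

For real $W$ the maximiser in (\ref{eq:gibbs}) is real. Hence (\ref{eq:dual}) says that
\[
\chi\le\inf_W\,\max_\Gamma\,(H(\Gamma)+\trace(\Gamma-G)W),
\]
with $W$ in the convex cone of essentially non-negative matrices and $\Gamma$ in the compact convex set of
real density matrices. The expression is continuous, concave in $\Gamma$ and affine in $W$. By the minimax
theorem \cite{sion}, the infimum and the maximum may be interchanged. Now $\inf_W\trace(\Gamma-G)W$ is $0$ if
$\Gamma_{kk}=p_k$ and $\Gamma_{jk}\ge G_{jk}$ for all $j\ne k$, and is $-\infty$ otherwise. So some $\Gamma$ with
these properties has $H(\Gamma)\ge\chi$. If $F_{jk}\ge f_{jk}$, this $\Gamma$ is admissible in
(\ref{eq:primal}), and $\chi$ is at most (\ref{eq:primal}).

Conversely, the admissible set in (\ref{eq:primal}) is compact and contains the matrix with entries
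$\sqrt{p_jp_k}$. Let $\Gamma$ be a maximiser. It is the Gram matrix of vectors $\sqrt{p_k}\psi_k$, where the
$\psi_k\in\R^K$ are unit vectors with $\psi_j^*\psi_k\ge f_{jk}$. The states $\psi_k\psi_k^*$ satisfy the
constraints, and their Holevo quantity is $H(\Gamma)$.
\qed

As an application, suppose that all fidelities are at least $f$, where $0\le f<1$. Let $v$ be the vector with
entries $\sqrt{p_k}$, and $\Gamma_f=(1-f)\diag(vv^*)+fvv^*$. By the Sherman--Morrison formula, the off-diagonal
entries of $(\Gamma_f+t\id)^{-1}$ are non-positive for $t\ge0$. The integral formula for the logarithm then shows
that $W=\log\Gamma_f$ is essentially non-negative. As $G-\Gamma_f$ has zero diagonal and non-negative entries,
(\ref{eq:dual}) yields
\be
\chi\le-\trace G\log\Gamma_f\le H(\Gamma_f),\label{eq:f}
\ee
with equality for pure states whose inner products all equal $f$. If $p_k=1/K$, the off-diagonal entries of
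$W$ are all equal, so (\ref{eq:f}) also holds when $f$ is only the \emph{average} of the $F_{jk}$, $j\ne k$.
For $K\ge2$ it then reads
\[
\chi\le-\mu\log\mu-(1-\mu)\log\frac{1-\mu}{K-1},\qquad\mu=\frac{1+(K-1)f}{K}.
\]
This is the best possible upper bound on the symmetric Holevo information of a classical-quantum channel in terms
of its average fidelity; bounds of this type are used for polar codes in \cite{nasser}.

Theorem \ref{th:three} is not a special case of Theorem \ref{th:all}, because entropy can increase when an inner
product increases, as Jozsa and Schlienz discovered \cite{jozsa}. For example, if $p_k=1/3$, $F_{12}=F_{13}=1/2$
and $F_{23}=0$, then $(\log G)_{23}=-\frac14\log2<0$, so that (\ref{eq:primal}) with $f_{jk}=F_{jk}$ is strictly
larger than $H(G)$. For $K\ge4$ and exactly prescribed fidelities, (\ref{eq:primal}) is an upper bound on $\chi$,
but we do not determine the maximum.

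For two states, (\ref{eq:main}) is due to Roga, Fannes and \.Zyczkowski \cite{roga}. For three states it was
conjectured by Fannes, de Melo, Roga and \.Zyczkowski \cite{fannes}. They showed that $G$ is then positive
semidefinite (see also \cite{drury}), and they proved weaker bounds in which the off-diagonal entries of $G$ are
reduced. We know of no earlier proof of their conjecture. Theorem \ref{th:three} establishes it, and shows that
$H(G)$ is the exact maximum of the Holevo quantity of three states with given probabilities and fidelities.

\end{document}
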